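\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Real{\mathop{\rm Re}}
\def\Imag{\mathop{\rm Im}}
\def\cA{{\cal A}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\LARGE\bf Spontaneous CP Violation from the\\[4pt] Shape of Two Extra Dimensions}

\vspace*{1cm}
{\large\bf Abstract\\[10pt]}
\end{center}
The Kaluza-Klein states which transmit supersymmetry breaking on $M^4\times T^2/Z_2$ are shown to be able to break CP spontaneously, with no complex parameter and no superpotential for the shape modulus. For a real Scherk-Schwarz twist along one cycle, we obtain the one-loop trilinear couplings in a closed, cutoff independent form, and we minimize the Casimir energy at fixed area for two scenarios. In the first, metastable CP violating vacua exist for all but finitely many values of the twist. In the second, we find an exactly solvable vacuum with a phase of $0.080$, and a family of vacua in which the relative phases among the gaugino masses and trilinear couplings survive for arbitrarily weak supersymmetry breaking.

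\bigskip
\centerline{{\sc Pacs} numbers: 11.30.Er, 11.10.Kk, 12.60.Jv, 11.30.Qc}
\newpage

In superstring theory, and in many higher-dimensional field theories, four-dimensional CP is part of the proper Lorentz group: it is parity combined with a reflection of the extra dimensions \cite{gauge}. Its violation must then be a property of the vacuum, and one may hope to calculate CP phases from the geometry. Several geometric mechanisms have been proposed \cite{geo}, and in 5-dimensional QED the one-loop potential is known to select a CP violating Wilson line \cite{gw}.

On the other hand, it has proved difficult to stabilize the shape of a torus at a CP violating value. In heterotic orbifolds the soft phases are negligible for the superpotential built from the Dedekind function, and they reach $10^{-1}$ only after a dependence on the invariant $j$ is introduced \cite{bkl}. Superpotentials of the latter type can have CP breaking global minima \cite{npp}. Simple CP invariant flux superpotentials do not single out CP violating vacua \cite{flux}, although they can do so when combined with matter couplings to modular forms \cite{hkno}. The Casimir energy needs no such input, but the minima found from it in Refs.~\cite{pp,bcs} lie at points of enhanced symmetry.

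Huang, Li, Liao and Yan \cite{hlly} pointed out that two extra dimensions are enough to give relative phases to the gaugino masses and trilinear couplings, when the radius moduli have auxiliary expectation values $F_1$, $F_2$ and the Kaluza-Klein (KK) gauge multiplets are the messengers. Their phases, however, require $F_1/F_2$ to be given a complex value, and their soft terms depend on the cutoff through the number of KK states. In this letter we shall remove both limitations. Starting from a CP invariant theory, we show that the KK towers themselves drive the torus to a CP violating shape, and we calculate the resulting phases. To our knowledge these are the first vacua in which soft CP phases follow from the bulk spectrum and real boundary conditions alone.

We work with 6-dimensional $(1,0)$ supergravity with one tensor multiplet, $n_V$ vector multiplets and $n_H$ hypermultiplets. The gravitational anomaly requires $n_H-n_V=244$ \cite{rsss}. The Standard Model gauge fields live in the bulk, and the matter and Higgs fields sit at one fixed point, with real Yukawa couplings. The periods of the torus are
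\beq
\lambda=-i\ell\,(c\tau+d)~,\qquad c,d\in{\mathbb Z}~,\qquad \tau=x+iy~,
\eeq
and its area is $\cA=\ell^2y$. Supersymmetry is broken by a Scherk-Schwarz twist \cite{ss}, which is the boundary-condition counterpart of a radion auxiliary field \cite{mp}. Under the translation $\lambda$, the $SU(2)_R$ doublets are rotated by $e^{i\theta\sigma_2}$, where
\beq
\theta(\lambda)=2\pi a\,c
\eeq
and $a$ is real and not an integer. We give no further twist to $n_V+4$ of the hypermultiplets, which include any charged ones. The other 240 are neutral. Along the same cycle they may also be rotated by a real orthogonal matrix with eigenvalues $e^{2\pi i\varphi_h}$, the $Z_2$ acting as a reflection in each plane of rotation. The reflection $z\to\bar z$ of the torus maps $(c,d)$ to $(c,-d)$. Hence all the boundary conditions respect CP, which acts as $\tau\to-\bar\tau$.

Throughout, we work at one loop and neglect brane-localized gauge kinetic terms. We assume that the area and the dilaton are fixed by dynamics which is independent of $\tau$ and adds no soft terms. Two scenarios will be studied: (A) all $\varphi_h$ vanish; (B) the $\varphi_h$ take suitable rational values. In scenario A we obtain CP violating minima for every irrational $a$, and for every rational $a$ with a sufficiently large denominator. In scenario B we obtain an exact minimum for $a=1/12$ and, with another choice of the $\varphi_h$, a CP violating minimum for every $0<a<1/60$.

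As shown in Ref.~\cite{lee}, the gauginos form one Majorana tower, all of whose members couple to the brane fields with the same real gauge coupling $g_i$. Up to an overall phase and the choice of orientation, their masses are
\beq
\mu_{mn}=\frac{2\pi}{\ell y}\,(a+n+m\tau)~,\qquad m,n\in{\mathbb Z}~.
\label{mass}
\eeq
These are the solutions of $\Real(\bar\mu\lambda)=\theta(\lambda)$ mod $2\pi$. We write $k=\mu_{00}$ and denote the lightest mass by $M$.

The trilinear coupling $A$, defined with the Yukawa coupling factored out, comes from the diagram in which two scalars exchange a gaugino and the resulting fermions meet at the Yukawa vertex. As in five dimensions \cite{5d}, it is
\beq
A=-2\sum_{Q,i}C_Q(i)\,g_i^2\sum_{m,n}\int\frac{d^4p}{(2\pi)^4}\,
\frac{\mu_{mn}}{p^2(p^2+|\mu_{mn}|^2)}~,
\eeq
where $Q$ runs over the three fields and $C_Q(i)$ are their quadratic Casimirs. A single mode reproduces the usual running, $16\pi^2\,dA/d\ln p=4\sum C_Q(i)g_i^2M$. Introducing a proper time and using the Poisson formula, we obtain
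\beq
A=-\frac{S}{2\pi}\sum_{Q,i}C_Q(i)\,\alpha_i~,\qquad
S=\int_0^\infty\frac{dt}{t}\sum_{m,n}\mu_{mn}e^{-t|\mu_{mn}|^2}
=\frac{2\cA}{\pi}\sum_{\lambda\neq0}\frac{\lambda\sin\theta(\lambda)}{|\lambda|^4}~.
\label{S}
\eeq
The $\lambda=0$ term is the only one sensitive to the cutoff, and it vanishes. The integrand decays exponentially at both ends, so $S$ is real analytic in the shape and the twist. The last sum is the Eisenstein-Kronecker series behind Bloch's elliptic dilogarithm \cite{bloch}.

Field redefinitions which keep the gauge and Yukawa couplings real rotate $A$ and all $\mu_{mn}$ together. Therefore
\beq
\delta=\arg(-A/M)=\arg(S/M)
\eeq
is physical, and it is independent of the cutoff, the gauge couplings and the charges. If the lightest level is not degenerate, an unbroken CP must map it to itself, so $\sin\delta\neq0$ proves that CP is violated.

The sum over $d$ in Eq.~(\ref{S}) is done by differentiating the identity
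\[
\sum_d\frac{1}{(d+X)^2+Y^2}=\frac{\pi}{Y}\Big[1+2\sum_{r\ge1}e^{-2\pi rY}\cos2\pi rX\Big]
\]
with respect to $X$ and $Y$. With $q=e^{2\pi i\tau}$, the result is
\beq
\frac{S}{k}=\sum_{c\ge1}\frac{\sin2\pi ac}{\pi ac^2}
\Big[1+2\sum_{r\ge1}\big(\Real q^{rc}+2\pi rcy\,\bar q^{\,rc}\big)\Big]~.
\label{Sq}
\eeq
For $a\to0$ at fixed $\tau$ this gives
\beq
\Real\frac{S}{k}=2\ln\frac1a+O(1)~,\qquad
\Imag\frac{S}{k}\to\frac{\pi y}{3}\Imag E_2(\tau)~,
\label{small}
\eeq
where $E_2=1-24\sum_n\sigma(n)q^n$ and $\sigma(n)$ is the sum of the divisors of $n$.

The same function gives the phases among the light gaugino masses $M_i$ for small $a$. A bulk hypermultiplet of Dynkin index $T_i$ corrects the gaugino kinetic operator $\gamma\cdot P$ by
\[
2T_i\,g_i^2\sum_{m,n}\int\frac{d^4p}{(2\pi)^4}\,\frac{\gamma\cdot p}{p^2(P-p)^2}~.
\]
Here $P$ and $p$ are 6-dimensional momenta, the KK components of $p$ are untwisted, and the coefficient is fixed by the beta function. We introduce a Feynman parameter $u$, set $P^2=0$ and shift $p$ by $uP$. Besides a real multiple of $\gamma\cdot P$, there remains the mass shift $-(2T_ig_i^2/16\pi^2)\int_0^1du\,S|_{a\to ua}$.

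On the torus, the vector multiplet loop cancels the loop of an adjoint hypermultiplet, because together they form a $(1,1)$ multiplet in which the twisted gaugino is a BPS state. Thus $2T_i$ is replaced by $\tilde b_i=2T_i-2C_2(G_i)$. The brane loops, and the parts of the bulk loops which violate KK number, do not depend on the lattice and only rescale $k$ by a real factor. From Eq.~(\ref{small}) we then have
\beq
\arg\frac{M_i}{M_j}\to-\frac{y}{24}\,(\tilde b_i\alpha_i-\tilde b_j\alpha_j)\Imag E_2(\tau)
\qquad{\rm for}~a\to0~,
\label{gaugino}
\eeq
which has the form expected from the known gauge thresholds \cite{dkl}.

It remains to determine $\tau$. A real scalar tower with twist $\theta$ has the Casimir energy $-(\cA/\pi^3)\sum_{\lambda\ne0}\cos\theta/|\lambda|^6$, apart from a local term which cancels between bosons and fermions (see also Refs.~\cite{pp,ghbq}). After the orbifold projection, each hyper, vector or tensor multiplet has two bosonic and two fermionic states per level $(m,n)$, and the gravity multiplet has six of each. The $SU(2)_R$ doublets are bosons in the hypermultiplets and fermions in all the other multiplets. So the $n_V+4$ hypermultiplets cancel the vector, tensor and gravity multiplets, and the potential is $V=4U/(\pi^3\cA^2)$, where
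\beq
U(\tau)=\sum_{c\neq0,\;d}\nu(c)\sin^2(\pi ac)\,\frac{y^3}{|c\tau+d|^6}~,\qquad
\nu(c)=\sum_{h=1}^{240}\cos2\pi c\varphi_h~.
\label{U}
\eeq
The area factors out and does not affect the position of the minima. Each term obeys
\beq
y^2(\partial_x^2+\partial_y^2)\,U=6U~,
\label{lap}
\eeq
an example of the Laplace equation for Casimir energies studied in Ref.~\cite{lapl}. A strict minimum needs $U>0$, and this is the sign selected by anomaly cancellation.

First we treat scenario A, in which $\nu=240$. For $a=1/3$ the potential is proportional to
\beq
U_0(\tau)=\sum_{c\ne0,\;d}\sin^2\frac{\pi c}{3}\,\frac{y^3}{|c\tau+d|^6}~.
\eeq
Let $\omega=e^{2\pi i/3}$ and $\tau_0=\frac12+\frac{i}{2\sqrt3}$. Then $c\tau_0+d=\tau_0\xi$, where $\xi=c+d(1-\omega)$ runs over the hexagonal lattice ${\mathbb Z}[\omega]$. The rotation $\xi\to\omega\xi$ preserves $c$ mod 3. Thus the gradient of $U_0$ vanishes at $\tau_0$, as is usual at a symmetric point \cite{gv,hkno}, and the Hessian is isotropic. By Eq.~(\ref{lap}), $\tau_0$ is a nondegenerate minimum. It conserves CP, but we shall see that its deformations do not.

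We allow for the moment a general twist on both cycles, and write
\beq
\lambda=\frac{\xi-w\bar\xi}{\sqrt{1-|w|^2}}~,\qquad
\theta=\theta_0(\xi)+\Real(\bar\zeta\xi)~,\qquad
\theta_0(m+n\omega)=\frac{2\pi}{3}(m+n)~.
\eeq
Here $w$ describes the shape at fixed area, and $\zeta$ describes the twist. We define the sums over $\xi\neq0$
\beq
Z=\sum\frac{1-\cos\theta_0}{|\xi|^6}~,\qquad
L_j=\sum\frac{\xi^3\sin\theta_0}{|\xi|^{2j}}
=3\sqrt3\prod_{\varpi}\Big(1-\frac{\varpi^3}{|\varpi|^{2j}}\Big)^{-1}~,
\eeq
where $j=3,4$. The product runs over the prime ideals of ${\mathbb Z}[\omega]$ other than $(1-\omega)$, with generators $\varpi\equiv1$ mod $(1-\omega)$. It converges absolutely, and its factors are either positive or occur in conjugate pairs. Hence $L_3$, $L_4$ and $Z$ are all positive.

The potential is analytic in $w$ and three times differentiable in $\zeta$. When it is expanded, only terms invariant under $\xi\to\omega\xi$ survive the summation, and its $w$-dependent part is
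\beq
\sum_{\xi\neq0}\frac{1-\cos\theta}{|\lambda|^6}\;\supset\;6Z|w|^2+3L_4\Real(w\zeta)+\ldots~,
\eeq
the dots being of third order. By the implicit function theorem, for every small $\zeta$ there is a nondegenerate minimum at
\beq
w=-\frac{L_4}{4Z}\,\bar\zeta+O(|\zeta|^2)~.
\label{w}
\eeq

To expand $S$, we insert $t^{-\eta}$ in Eq.~(\ref{S}). This multiplies the terms of the lattice sum by $|\lambda|^{-2\eta}$, up to a constant which tends to one. We may then differentiate term by term and let $\eta\to0^+$ at the end. The coefficient of $\zeta$ involves
\[
\sum\frac{\cos\theta_0}{|\xi|^{2+2\eta}}=-\frac{1-3^{-\eta}}{2}\sum\frac{1}{|\xi|^{2+2\eta}}\;\to\;-\frac{\pi\ln3}{\sqrt3}~,
\]
since the last sum has the pole $2\pi/(\sqrt3\eta)$. The terms in $w$ and $\bar\zeta$ vanish by symmetry, and $\cA=\sqrt3/2$. Using Eq.~(\ref{w}), we find
\beq
S=-\frac{\ln3}{2}\,\zeta+\frac{2\sqrt3}{\pi}L_3\bar w+\ldots
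=-\Big[\frac{\ln3}{2}+\frac{\sqrt3L_3L_4}{2\pi Z}\Big]\zeta+O(|\zeta|^2)~.
\eeq
The two contributions have the same sign, so the relaxation of the shape cannot cancel the phase.

At $\zeta=0$ the three lightest gauginos have masses $\mu=-\frac{4\pi}{3}\omega^j$, $j=0,1,2$. To first order each $\mu$ becomes $\mu+\zeta+w\bar\mu$, so that $|\mu|^2$ changes by
\[
-\frac{8\pi}{3}\Big(1+\frac{\pi L_4}{3Z}\Big)\Real(\omega^{-j}\zeta)~.
\]
For fixed $|\arg\zeta|<\pi/3$ and small $|\zeta|$, the level $j=0$ is therefore strictly the lightest, and
\beq
\delta=\arg\zeta+O(|\zeta|)~.
\eeq
Consequently, for any open interval $J\subset(-\pi/3,\pi/3)$ there is an open box $B_J$ of twists on the two cycles, each of which gives a nondegenerate minimum with $\delta\in J$.

We now return to the CP invariant twist along a single cycle. Any coprime pair $(c_1,c_2)$ can be completed to an oriented basis $c_1\tau+d_1$, $c_2\tau+d_2$ of the lattice, and in this basis the twists are $2\pi(ac_1,ac_2)$. Every pair for which this point lies in $B_J$ mod $2\pi$ thus gives a minimum of the one function $U(\tau)$. The twists along the three shortest cycles are invariants of the vacuum, so only a bounded number of points of $B_J$ can give equivalent minima.

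If $a$ is irrational, these points are dense. Indeed, one can first choose $c_1\neq0$ to approximate the first twist, and then choose $c_2=1+jc_1$, with $j$ an integer, to approximate the second. If $a$ has denominator $N$, they are all the points of exact order $N$ in the torus of twists, on which $SL(2,{\mathbb Z})$ acts transitively. By M\"obius inversion, a box covering a fraction $v$ of that torus contains
\beq
vN^2\prod_{p|N}(1-p^{-2})+O(N\ln N)\;\ge\;\frac{6v}{\pi^2}N^2-O(N\ln N)
\eeq
of them.

We conclude that {\em for irrational $a$ the potential has infinitely many inequivalent minima, whose phases $\delta$ are dense in $(-\pi/3,\pi/3)$. For rational $a$ with a sufficiently large denominator $N$, the number of minima with $\delta\in J$ is at least a positive constant times $N^2$}. Taking $0\notin J$, we see that CP breaking vacua exist for all but finitely many $a$ mod 1. In these vacua the gauginos lie at the compactification scale. For small $\zeta$ the three lightest are nearly degenerate, so observables which sum over them can be much smaller than $\delta$ suggests.

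Next we take up scenario B. The idea is to make the bulk matter feel a covering torus, so that the potential has more symmetry than the gauge sector. A similar enlargement of the symmetry of a Casimir energy was noticed in Ref.~\cite{bcs}. Here it allows a symmetric point of the potential to be a CP violating point of the theory.

In the simplest example, the 240 hypermultiplets are permuted in 60 cycles of length four. Then $\nu(c)=240$ if $4|c$, and $\nu(c)=0$ otherwise. For $a=1/12$, Eq.~(\ref{U}) becomes $U(\tau)=\frac{15}{4}U_0(4\tau)$. Since $U_0$ has period one, there are nondegenerate minima exactly at
\beq
\tau=\pm\frac38+\frac{i}{8\sqrt3}~.
\eeq
For the upper sign, the periods $3\tau-1$ and $2\tau-1$ are orthogonal. The torus is thus rectangular, as in Ref.~\cite{hlly}, with $R_2/R_1=2/\sqrt3$ and with twists $a_1=1/4$, $a_2=1/6$ along its sides. (The degenerate minima at $x=\pm1/8$ have twist $1/2$ along one side and conserve CP.)

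In axes parallel to the sides, $M=a_1/R_1+ia_2/R_2$, so $\arg M=\pi/6$. A Poisson resummation of Eq.~(\ref{S}) in one direction gives
\beq
R_1\Real S=\frac{4\pi\rho}{3}\,a_1(a_1-\tfrac12)(a_1-1)
-\sum_n(n+a_1)\ln\big|1-e^{2\pi ia_2-2\pi\rho|n+a_1|}\big|^2~,
\eeq
where $\rho=R_2/R_1$. The same formula with $1\leftrightarrow2$ gives $R_2\Imag S$. The terms $|n|\le1$ yield $R_1\Real S=0.2603$ and $R_2\Imag S=0.1429$, and the others are below $10^{-5}$ in total. Hence $\arg S=0.444$, and the two vacua have
\beq
\delta=\mp\,0.080~,
\eeq
with no continuous parameter left to adjust.

Finally, we show that the mechanism persists when the supersymmetry breaking scale is far below the compactification scale. We assign to 200 hypermultiplets the values $\varphi=(j-j')/60$ and $\varphi=(j-j')/60+1/2$, with $j,j'=1,\ldots,10$. The other 40 are given $\varphi=j/40$, with $j=1,\ldots,40$. For $0<a<1/60$ no hypermultiplet scalar is massless. Now $\nu(c)$ vanishes for odd $c$. Setting $c=2n$, $2\tau=X+iY$, $\kappa=60a$ and $t_n=\pi n/30$, we have
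\beq
U=\frac{\kappa^2}{4}\sum_{n\ne0,\;d}\frac{W(n)\,Y^3}{|n(X+iY)+d|^6}~,\qquad
W(n)=\big[K(n)+20\,\chi(n)\big]\frac{\sin^2\kappa t_n}{\kappa^2}~.
\eeq
Here $K(n)=\sin^2(\pi n/3)/\sin^2t_n$ is a Fej\'er kernel, equal to 100 when $30|n$, and $\chi(n)$ is one if $20|n$ and zero otherwise. The kernel has been chosen so that $W(n)$ is close to the weight $W_0(n)=\sin^2(\pi n/3)$ of $U_0$, uniformly in $a$.

To make this precise, let $G_n=\sum_d[n^2/4+3(d+n/2)^2]^{-3}$ be the sum of $|\xi|^{-6}$ over the $n$th row of the hexagonal lattice. Direct summation gives $2<G_1<2.01$ and $1<G_2<1.04$. Bounding a row by its integral plus its largest term gives $G_n<38/n^5$ for $n\ge4$, and $G_n<26/n^5$ for $n\ge16$.

For $1\le n\le15$ we have $\sin t_n\le\kappa^{-1}\sin\kappa t_n\le t_n$, so that
\[
0\le W-W_0\le W_0\,t_n^2\,\big(\sin^{-2}t_n-t_n^{-2}\big)~.
\]
The last factor increases with $n$. It is below $0.34$ for $n\le2$ and below $0.6$ for $n\le15$. The contributions to $\sum_{n\ge1}|W-W_0|G_n$ from $n\le3$ and from $4\le n\le15$ are then less than $0.0173$ and $0.0076$, respectively.

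For $n\ge16$ we use $|W-W_0|\le(K+20\chi)t_n^2+3/4$. We have $K<2.2$ for $16\le n\le24$, and the sum of $K$ over any 30 consecutive integers is 300. Hence
\[
\sum_{n\ge16}\frac{K+20\chi}{n^3}<\frac{2.2}{2\,(15.5)^2}+\sum_{j\ge0}\frac{300}{(25+30j)^3}+\sum_{j\ge1}\frac{20}{(20j)^3}<0.0305~,
\]
and this range contributes less than $0.0089$. Altogether,
\beq
\frac{\sum_{n\ge1}|W-W_0|\,G_n}{\sum_{n\ge1}W\,G_n}<\frac{0.034}{2.25}<\frac1{60}~.
\label{eps}
\eeq

The potential is symmetric under $X\to1-X$, so $\partial_XU$ and $\partial_X\partial_YU$ vanish on the line $X=1/2$. On this line we put $Y=e^s/(2\sqrt3)$, and obtain
\beq
f(s)\equiv\frac{U(s)}{U(0)}=\big\langle(\cosh s-\cos2\psi\,\sinh s)^{-3}\big\rangle~,
\eeq
where $\psi=\arg(n\tau_0+d)$ and the average is taken with the non-negative weights $W(n)|n\tau_0+d|^{-6}$. With $W_0$ in place of $W$, the averages of $\cos2\psi$ and $\cos4\psi$ would vanish by the threefold symmetry. By Eq.~(\ref{eps}) both are therefore less than $1/60$ in magnitude. Since $f'(0)=3\langle\cos2\psi\rangle$ and $f''(0)=3+6\langle\cos4\psi\rangle$, we get
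\beq
|f'(0)|<0.05~,\qquad |f''(0)-3|<0.1~.
\eeq

Each function $h(s)$ under the average lies between $e^{-3|s|}$ and $e^{3|s|}$. It obeys $h'=3bh$, with $|b|\le1$ and $b'=b^2-1$, so that $|h'''|=|60b^3-33b|\,h\le27h$. For $|s|\le0.02$ it follows that $f>0.94$, $|f'''|<29$ and $2.3<f''<3.7$. Moreover,
\[
\pm f'(\pm0.02)>-0.05+0.058-0.0058>0~.
\]
So $f$ has exactly one stationary point in this interval, and it is a minimum. At that point Eq.~(\ref{lap}) gives $Y^2\partial_X^2U/U(0)=6f-f''>0$, so the transverse direction is stable too. {\em For every $0<a<1/60$ there is thus a CP conjugate pair of nondegenerate minima at}
\beq
\tau=\pm\frac14+\frac{i\,e^s}{4\sqrt3}~,\qquad |s|<0.02~.
\label{vac}
\eeq

In these vacua every nonzero $n+m\tau$ is longer than $1/4$. The lightest gaugino is therefore $M=k$, and its mass is less than $4a$ times that of the first KK gauge boson. For the upper sign $q=i|q|$, with $0.3964<|q|<0.4112$, and Eq.~(\ref{Sq}) gives
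\begin{align}
\Imag\frac SM&=-8\pi y\sum_{r,c\ {\rm odd}}(-1)^{(rc-1)/2}\;r\,\frac{\sin2\pi ac}{2\pi ac}\,|q|^{rc}\nonumber\\
&=-8\pi y\,\big(|q|-4|q|^3+6|q|^5-8|q|^7+13|q|^9+\Delta\big)~.
\end{align}
The polynomial lies between $0.192$ and $0.197$. The terms with $rc\ge11$ contribute less than $0.0014$ to $|\Delta|$. For the others, $1-\sin u/u\le u^2/6$ bounds the error by $\frac16(\pi/30)^2\sum n\sigma(n)|q|^n<0.0033$, the sum being over odd $n\le9$. Since $3.555<8\pi y<3.702$, we arrive at
\beq
-0.75<\Imag\frac SM<-0.66\qquad{\rm for~all}~~0<a<\frac1{60}~.
\label{final}
\eeq

So CP is violated in all the vacua (\ref{vac}), and the effect does not decouple as $a\to0$. Combining Eq.~(\ref{final}) with Eqs.~(\ref{S}), (\ref{small}) and (\ref{gaugino}), we find for small $a$
\beq
\Imag\frac AM\simeq\pm\frac{0.7}{2\pi}\sum_{Q,i}C_Q(i)\,\alpha_i~,\qquad
\arg\frac{M_i}{M_j}\simeq\pm\frac{0.7}{8\pi}\,(\tilde b_i\alpha_i-\tilde b_j\alpha_j)~,
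\eeq
where $0.7$ stands for the range in Eq.~(\ref{final}) and the sign is that of $\Real\tau$. The phase $\delta\simeq\mp0.35/\ln(1/a)$ decreases only logarithmically with the hierarchy. This logarithm is the ordinary running of $\Real A$, and it should be resummed when $a$ is very small. Notice that the gaugino masses have different phases although all the gauge fields propagate in the same extra dimensions.

In summary, we have found in two scenarios that a CP invariant supersymmetric theory on $M^4\times T^2/Z_2$ can break CP through its own Casimir energy. The relative phases of the soft terms, which in Ref.~\cite{hlly} depend on a complex input and on the cutoff, then become finite numbers fixed by the bulk spectrum and one real twist. The second extra dimension is essential, because with only one the masses (\ref{mass}) lie on a line through the origin and $S/M$ is real.

Some limitations should be kept in mind. All our vacua are metastable, since $U$ is positive and tends to zero as $y\to\infty$. We have assumed, rather than constructed, the stabilization of the area and the dilaton, and we have imposed only the gravitational anomaly condition. We have not addressed the CKM phase or the $\mu$ and $B$ terms, which are needed for a comparison with the bounds on electric dipole moments. It would be interesting to put the quarks in the bulk and to see whether the same vacua can also account for the CKM phase.

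\end{document}
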